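\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cinf}{c_{1,\infty}}

\title[Fast robbers and spheres]{Fast robbers and spheres in abelian Cayley digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas proved that $O_D(n^{1-1/D})$ cops catch an arbitrarily fast robber on a
strongly connected abelian Cayley digraph of order $n$ and out-degree at most
$D$, and that the optimal exponent for undirected graphs is
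$1-1/\lfloor D/2\rfloor$. We give a short proof that uses neither characters
nor quotients: a counting argument shows that every sphere is small, and two
teams of cops occupy the spheres in turn. The proof also gives Biswas's
degree-independent bound. Together with a matching lower bound, it shows that
in bounded degree the cop number has the order of $n$ divided by the diameter.
Separately, we give a half-page proof of a sharpened form of Biswas's optimized
quotient bound.
\end{abstract}

\maketitle

\section{Introduction}

In Cops and Robbers, several cops and one robber take turns moving along the
edges of a graph, and the cops try to land on the robber. The game goes back to
Nowakowski and Winkler \cite{NW} and Quilliot \cite{Quilliot}. Aigner and
Fromme \cite{AF} began the study of the \emph{cop number}, the size of the
smallest winning team. Meyniel conjectured that it is $O(\sqrt n)$ for
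connected graphs of order $n$. This is known for abelian Cayley graphs and
digraphs \cite{Bradshaw,BHT}.

Many more cops may be needed against a \emph{fast robber}, who can run along a
whole cop-free path in one turn \cite{FGKNS}. Write $\cinf(\Gamma)$ for the cop
number when the length of that path is unrestricted. Frieze, Krivelevich and
Loh \cite{FKL} showed that it can be linear in $n$. Mehrabian related it to
treewidth \cite{MehTw} and to expansion \cite{MehExp}, and estimated it for
products of cycles.

Biswas \cite{Biswas} recently proved sublinear bounds for all strongly
connected abelian Cayley digraphs, with a power saving when the degree is
bounded. That proof, the only earlier one we know, first divides out the
involutory generators. It then finds a character that is small on the remaining
generators, converts it into a cyclic quotient with short steps, and sweeps the
quotient with two barriers made of full fibres.

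This article has three aims:
\begin{enumerate}
\item to prove the bounded-degree and degree-independent theorems of
\cite{Biswas} by elementary counting;
\item to shorten the proof of the quotient bound from which they were first
derived, with no loss in its constant;
\item to find the order of $\cinf$ for every abelian Cayley digraph of bounded
degree.
\end{enumerate}

The main observation is that the spheres about any vertex already serve as
barriers. They need not be translates of one another, because one team of cops
can take as long as it likes to reach a sphere while another holds the previous
one. Commutativity enters through one injection, which shows that a sphere is a
small part of the ball it bounds.

\subsection{Main results}
In each statement, $\Gamma=\Cay(G,S)$ is a strongly connected abelian Cayley
digraph of order $n\ge2$ and out-degree $d$. All upper bounds hold a fortiori
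against a robber of finite speed.

\begin{theorem}[Diameter bound]\label{thm:diameter}
If the underlying undirected graph of $\Gamma$ has diameter $\rho$, then
\[
 \frac{n}{4(d+1)^2(\rho+1)}\le \cinf(\Gamma)\le\frac{8dn}{\rho+1}.
\]
\end{theorem}

The next two results follow in a few lines. They are Theorems~1.3 and~1.4 of
\cite{Biswas}, where optimality is asserted for the undirected exponent only.

\begin{theorem}[Bounded degree]\label{thm:bounded}
If $d\le D$, then $\cinf(\Gamma)\le16D\,n^{1-1/D}$. If moreover $S=-S$ and
$D\ge2$, then $\cinf(\Gamma)\le128D\,n^{1-1/\lfloor D/2\rfloor}$. For each $D$,
neither exponent can be lowered.
\end{theorem}

\begin{theorem}[Degree-independent bound]\label{thm:free}
With an absolute implied constant,
\[
 \cinf(\Gamma)=O\!\left(\frac{n(\log\log n)^2}{\log n}\right).
\]
\end{theorem}

For a proper subgroup $K<G$, let $r_K$ be the number of distinct sets
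$\{g+K,-g+K\}$ with $g\in S\setminus K$.

\begin{theorem}[Optimized quotient bound]\label{thm:quotient}
For every proper subgroup $K<G$,
\[
 \cinf(\Gamma)\le\min\left\{\frac{n(1+\log(d+1))}{d+1},\
 \frac{2n}{|G/K|^{1/r_K}}\right\}.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{Biswas}, which has the smaller number
$\lfloor(|G/K|-1)^{1/r_K}\rfloor$ in the last denominator. Spheres give
Theorem~\ref{thm:quotient} with $18e$ in place of $2$
(Remark~\ref{rem:constant}). For the constant $2$ we keep Biswas's character
and two barriers, but choose the character and the direction of motion
extremally. This removes the rounding, the size condition on the cyclic
quotient and the case distinctions of the original proof. No result of
\cite{Biswas} is used below.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:basic} records two
standard strategies. Section~\ref{sec:spheres} proves the upper bound in
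Theorem~\ref{thm:diameter}. Section~\ref{sec:quotient}, which is independent of
Section~\ref{sec:spheres}, proves Theorem~\ref{thm:quotient}.
Section~\ref{sec:consequences} contains the consequences and the lower bounds,
and answers a question from \cite{Biswas}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and subscripts on $O$, $\Omega$ and $\Theta$ list the
parameters on which the constants may depend.

The cops are placed first, several to a vertex if they wish, and the robber is
placed next. In each round, every cop follows one arc or stays put. The robber
then follows a directed path, possibly of length zero, that contains no cop.
The cops win when one of them is on the robber's vertex, and $\cinf(\Gamma)$ is
the least number of cops who can force this.

Let $G$ be a finite abelian group of order $n\ge2$, generated by a set
$S\subseteq G\setminus\{0\}$ of size $d$. The digraph $\Cay(G,S)$ has the arcs
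$x\to x+g$ for $x\in G$ and $g\in S$. It is strongly connected, and it is
regarded as undirected when $S=-S$. Put
\[
 U:=S\cup(-S),\qquad k:=|U|\le2d.
\]
The underlying graph is $\Cay(G,U)$. Let $\rho$ be its diameter and $\ell(x)$
the distance in it from $0$ to $x$. Its spheres and balls about $0$ are
\[
 L_i:=\{x:\ell(x)=i\},\qquad B_i:=\{x:\ell(x)\le i\}\qquad(0\le i\le\rho).
\]

\section{Layer and domination bounds}\label{sec:basic}

\subsection{A layer bound}
The first strategy is the usual search along a path decomposition; compare
\cite[Section 4]{MehTw} for undirected graphs.

\begin{proposition}\label{prop:layers}
Let $V_0,\dots,V_m$ partition the vertices of a finite strongly connected
digraph $\Gamma$ so that the ends of every arc lie in the same part or in
consecutive parts. Then $\cinf(\Gamma)\le2\max_i|V_i|$.
\end{proposition}

\begin{proof}
Use two teams of $\max_i|V_i|$ cops, and start with one team covering $V_0$.
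Suppose that one team covers $V_i$ and the robber is in a later part. While
this team stands still, the robber is confined to the later parts. The other
team walks to $V_{i+1}$ and covers it, as it can by strong connectivity. The
robber has then been caught or is beyond $V_{i+1}$, and the teams exchange
roles. There is no part beyond $V_m$, so the robber is caught.
\end{proof}

\subsection{A domination bound}
The second strategy uses the estimate of Arnautov and Payan, with its standard
proof \cite[Chapter 1]{AS}. It plays the same role in \cite{MehExp,Biswas}.

\begin{proposition}\label{prop:domination}
For $\Gamma=\Cay(G,S)$ we have $\cinf(\Gamma)\le n(1+\log(d+1))/(d+1)$.
\end{proposition}

\begin{proof}
Select vertices independently with probability $p=\log(d+1)/(d+1)$. Then add
every unselected vertex that has no selected in-neighbour. Cops placed on the
resulting set win by their first move. The expected size of the set is
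$np+n(1-p)^{d+1}\le np+n/(d+1)$.
\end{proof}

\section{Sphere-sweeping}\label{sec:spheres}

\begin{proposition}\label{prop:spheres}
Every sphere satisfies $|L_i|\le 2kn/(\rho+1)$.
\end{proposition}

\begin{proof}
For each $x\in L_i$, fix an expression $x=\sum_{g\in U}a_g(x)\,g$ whose
coefficients are nonnegative integers with sum $i$. There are $(i+k)|L_i|$
triples $(x,g,j)$ with $x\in L_i$, $g\in U$ and $j\in\{0,\dots,a_g(x)\}$. Map
them to $B_i\times U$ by
\[
 (x,g,j)\longmapsto(x-jg,\ g).
\]
Deleting terms from a shortest expression leaves a shortest expression, so
$\ell(x-jg)=i-j$. The image therefore determines $j$, and then $x$. Thus the
map is injective, and
\begin{equation}\label{eq:thin}
 (i+k)|L_i|\le k|B_i|.
\end{equation}

Next take a geodesic $v_0,\dots,v_\rho$ in the underlying graph. The balls
$v_j+B_i$ with $j$ divisible by $2i+1$ are pairwise disjoint, and there are at
least $(\rho+1)/(2i+1)$ of them. Hence $|B_i|\le(2i+1)n/(\rho+1)$. Substitute
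this in \eqref{eq:thin} and use $2i+1\le2(i+k)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:diameter}]
The function $\ell$ changes by at most $1$ along an arc. So
Proposition~\ref{prop:layers} applies to $L_0,\dots,L_\rho$, and
$\cinf(\Gamma)\le4kn/(\rho+1)\le8dn/(\rho+1)$.
\end{proof}

\begin{remark}
Inequality~\eqref{eq:thin} is not new. It follows from the sumset estimates
that Eliahou and Mazumdar \cite{EM} derive from Macaulay's theorem on Hilbert
functions, applied to $U\cup\{0\}$. Packing balls along a geodesic is a
standard device.
\end{remark}

\begin{remark}\label{rem:constant}
One may also sweep the preimages of the spheres of $G/K$. Write $r=r_K$, and
let $\bar\rho$ be the diameter of the underlying graph of the quotient.
Propositions~\ref{prop:layers} and~\ref{prop:spheres} give
$\cinf(\Gamma)\le8rn/(\bar\rho+1)$. Since also $\cinf(\Gamma)\le n$, we get
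$(1+\bar\rho/r)\,\cinf(\Gamma)\le9n$. Counting the vectors in $\ZZ^r$ whose
absolute values sum to at most $\bar\rho$ gives
\[
 |G/K|\le2^r\binom{\bar\rho+r}{r}\le\bigl(2e(1+\bar\rho/r)\bigr)^r.
\]
Hence $\cinf(\Gamma)\le18e\,n/|G/K|^{1/r}$, still without characters.
\end{remark}

\section{The optimized quotient bound}\label{sec:quotient}

Friedman, Murty and Tillich \cite{FMT} used characters that are small on all
generators to estimate eigenvalues. Turning such a character into one fixed and
one moving barrier is Biswas's idea \cite[Section 4]{Biswas}. We bound the
character by Minkowski's volume argument, and we move the barrier by a
generator whose step is exactly the barrier's width.

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
The first bound is Proposition~\ref{prop:domination}. For the second, let
$\|\cdot\|$ denote distance to $0$ in $\RR/\ZZ$. The homomorphisms
$G\to\RR/\ZZ$ that vanish on $K$ form a group of order $|G/K|$. Choose a
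nonzero member $\chi$ that minimizes
\[
 \delta:=\max_{g\in S}\|\chi(g)\|\in(0,\tfrac12].
\]
Let $g_1,\dots,g_r\in S$ represent the $r=r_K$ sets $\{g+K,-g+K\}$. By
minimality, any two distinct members $\psi,\psi'$ satisfy
$\|\psi(g_i)-\psi'(g_i)\|\ge\delta$ for some $i$. The $|G/K|$ cubes
$(\psi(g_1),\dots,\psi(g_r))+[0,\delta)^r$ in $(\RR/\ZZ)^r$ are therefore
disjoint, so $|G/K|\,\delta^r\le1$. It remains to win with $2\delta n$ cops.

After replacing $\chi$ by $-\chi$ if necessary, we have $\chi(g)=\delta$ for
some $g\in S$. Let $h(x)\in[0,1)$ represent $\chi(x)$. The values of $h$ are
equally spaced around the circle, are taken equally often, and include $0$ and
$\delta$. So $A:=\{x:h(x)<\delta\}$ has exactly $\delta n$ elements. Put two
cops on each vertex of $A$. One never moves, and the other adds $g$ in every
round. After $t$ moves, the moving cops cover
\[
 A+tg=\chi^{-1}\bigl([t\delta,(t+1)\delta)+\ZZ\bigr).
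\]

We claim that a robber who survives $t$ rounds is at a vertex with
$h\ge(t+1)\delta$. This holds for $t=0$. If it holds for $t-1$ and the robber
survives the cops' move in round $t$, then the robber's value of $h$ lies in
$[(t+1)\delta,1)$. On the circle, this interval is flanked by
$[t\delta,(t+1)\delta)$ and $[0,\delta)$, whose preimages are covered by cops.
A step changes $\chi$ by at most $\delta$, so no cop-free path leaves the
interval. This proves the claim. Since $h<1$, the robber is caught.
\end{proof}

\section{Consequences and concluding remarks}\label{sec:consequences}

\subsection{Bounded-degree and degree-independent consequences}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Every element of $G$ has the form $\sum_{g\in S}b_g\,g$ with integers
$|b_g|\le\rho$. Thus $n\le(2\rho+1)^D$, and $\rho+1\ge n^{1/D}/2$.

Suppose that $S=-S$ and $q:=\lfloor D/2\rfloor\ge1$. We then need only one
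coefficient for each of at most $q$ inverse pairs, and a coefficient $0$ or $1$
for each of at most $D\le3q$ involutions. Thus $n\le8^q(2\rho+1)^q$, and
$\rho+1\ge n^{1/q}/16$. Both estimates now follow from the upper bound in
Theorem~\ref{thm:diameter}. Examples attaining the exponents are given in
Section~\ref{sec:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
As in \cite{Biswas}, we split according to the degree. Let $n$ be large and put
$d_0:=\log n/(2\log\log n)$. If $d\le d_0$, then $n^{1/d}\ge(\log n)^2$, and
Theorem~\ref{thm:bounded} with $D=d$ gives $\cinf(\Gamma)\le16n/\log n$. If
$d>d_0$, use Proposition~\ref{prop:domination}. Since $(1+\log x)/x$ decreases
for $x\ge1$,
\[
 \cinf(\Gamma)\le\frac{n(1+\log d_0)}{d_0}
 =O\!\left(\frac{n(\log\log n)^2}{\log n}\right).\qedhere
\]
\end{proof}

\subsection{Lower bounds, examples, and a question of Biswas}\label{sec:lower}
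The robber will stay in a component that contains most of the vertices, as in
\cite{FKL} and \cite[Lemma 3.1]{MehExp}. We find this component by averaging
over translates of paths, the method behind the expansion bound of Babai and
Szegedy \cite{BS}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:diameter}]
Put $M:=(d+1)(\rho+1)$. Given $z\in G$, write
$z-\rho\sum_{g\in S}g=\sum_{g\in S}b_g\,g$ with $\sum_g|b_g|\le\rho$. Then
$z=\sum_g(b_g+\rho)g$, and these coefficients are nonnegative with sum at most
$(d+1)\rho$. So we may fix a directed path $P_z$ from $0$ to $z$ with at most
$M$ vertices. The $n^2$ translates $x+P_z$ give one path for each ordered pair
of vertices, and each vertex lies on at most $Mn$ of them.

Suppose that there are fewer than $n/(4(d+1)M)$ cops. Let $X$ consist of their
positions and the out-neighbours of those positions. Then $|X|<n/(4M)$, so
fewer than $n^2/4$ of the paths meet $X$. For more than half of the ordered
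pairs $(x,y)$, therefore, the paths from $x$ to $y$ and from $y$ to $x$ both
avoid $X$. Averaging over $x$ shows that $\Gamma-X$ has a strong component $C$
with more than $n/2$ vertices.

The robber starts in $C$. After the cops move they are still in $X$, so $C$ is
cop-free. Their new positions determine a new such component $C'$. Both $C$ and
$C'$ have more than $n/2$ vertices, so they meet. The robber runs inside $C$ to
a vertex of $C'$, and repeats this forever.
\end{proof}

For $m\ge3$, the digraph $\Cay(\ZZ_m^q,\{e_1,\dots,e_q\})$ and its underlying
graph have order $n=m^q$ and $\rho\le qm$. Both therefore require
$\Omega_q(n^{1-1/q})$ cops. Taking $q=D$ for the digraph and
$q=\lfloor D/2\rfloor$ for the graph completes the proof of
Theorem~\ref{thm:bounded}.

For an undirected graph, let $\partial A$ be the set of vertices outside $A$
with a neighbour in $A$. Let $\iota_v(\Gamma)$ be the minimum of
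$|\partial A|/|A|$ over $0<|A|\le n/2$. The following answers
\cite[Question 5.5]{Biswas}.

\begin{corollary}
Every connected undirected abelian Cayley graph of order $n$ and degree $d$
satisfies $\cinf(\Gamma)=\Theta_d(n\,\iota_v(\Gamma))$.
\end{corollary}

\begin{proof}
Mehrabian \cite[Theorem 3.3(c)]{MehExp} proved that
$\cinf(\Gamma)\ge n\,\iota_v(\Gamma)/(4d)$ for every connected graph of order
$n$ and maximum degree $d$. Conversely, let $0<|A|\le n/2$. At least $|A|n/2$
of the paths $x+P_z$ lead from $A$ to its complement, and all of these meet
$\partial A$. Hence $|\partial A|\,Mn\ge|A|n/2$, which gives
$\iota_v(\Gamma)\ge1/(2M)$. By Theorem~\ref{thm:diameter},
\[
 \cinf(\Gamma)\le\frac{8d(d+1)n}{M}\le16d(d+1)\,n\,\iota_v(\Gamma).\qedhere
\]
\end{proof}

\end{document}
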